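\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\herdisc}{herdisc}
\DeclareMathOperator{\lindisc}{lindisc}
\DeclareMathOperator{\detlb}{detlb}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Linear and Hereditary Discrepancies in\\ Different Numbers of Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the multi-color form of the rounding theorem of Lov\'asz, Spencer and Vesztergombi. Every matrix satisfies $\lindisc(A,c)\le 2(c-1)\herdisc(A,2)$, and the factor $2(c-1)$ is best possible for every $c$, even for hypergraphs. If the hereditary discrepancy is taken in $b$ colors, the optimal factor is of order $bc$. This settles a question of Doerr and Fouz for all numbers of colors.
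\end{abstract}

\section{Introduction}

Many applications of discrepancy theory are rounding problems. Each column of a matrix is shared fractionally among $c$ colors and has to be given to one of them, in such a way that the row sums of each color hardly change. The unavoidable error is the \emph{linear discrepancy}. For two colors, a basic theorem of Beck and Spencer~\cite{BS} and of Lov\'asz, Spencer and Vesztergombi~\cite{LSV} bounds it by twice the hereditary discrepancy.

The known results suggest that further colors should cost little. Doerr and Srivastav~\cite{DS} showed that they cost only an absolute constant if every column is shared equally. For the matrix of initial segments, arbitrary shares can be rounded with error at most one in any number of colors. This is Tijdeman's chairman assignment theorem~\cite{Tij}, which Liu and Reis~\cite{LR} extended to weighted columns. Even on-line, the error in that problem is only of order $\log c$, as shown by Coppersmith et al.~\cite{CNPTW}. Doerr~\cite{Doe} and Doerr and Fouz~\cite{DF} compared the hereditary discrepancies in different numbers of colors. The latter paper ends by asking whether linear discrepancy is harder than the problem with uniform weights, to the extent of needing a quadratic dependence on the number of colors.

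We show that additional colors are in fact expensive, and we determine their price. The best constant in the $c$--color rounding theorem is exactly $2(c-1)$. In terms of the hereditary discrepancy in $b$ colors, it is of order $bc$. Thus the dependence is linear when rounding to two colors, and quadratic when both discrepancies are taken in the same number of colors. For matrices with at most $N$ rows and columns, we also show that the worst loss against the $2$--color hereditary discrepancy is $\min\{c,\log N\}$, up to a factor $O(\log\log N)$.

The lower bounds are the main part of this work. Linear lower bounds are known for the on-line \emph{carpool problem}, where a column may only receive a color that has a positive share in it~\cite{Ajtai,CNPTW}. Linear discrepancy has no such rule, and dropping the rule is what brings the on-line error down to $\log c$. Our key step is a construction that enforces the rule for an arbitrary matrix while leaving, up to a common scaling, its hereditary discrepancies no larger than before.

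\section{Combinatorial Discrepancy Theory}

We use the normalization of~\cite{DF} and write $[n]:=\{1,\dots,n\}$. A hypergraph is identified with its incidence matrix, whose rows are the edges and whose columns are the vertices.

\subsection{Hereditary and Linear Discrepancies}

Let $A\in\R^{m\times n}$ and $c\ge2$. A \emph{floating $c$--coloring} is a tuple $p=(p_1,\dots,p_c)$ of vectors in $[0,1]^n$ with sum $\one_n$. A \emph{$c$--coloring} $\chi:[n]\to[c]$ is regarded as the floating coloring formed by the indicator vectors $\chi_1,\dots,\chi_c$ of its classes. We call $a(p_d-\chi_d)$ the \emph{error} of color $d$ on the row $a$. For floating colorings $p$ and $q$, put
\[
 d_A(p,q):=\max_{d\in[c]}\|A(p_d-q_d)\|_\infty .
\]
Let $u$ be the floating coloring with all entries $1/c$. Then
\begin{align*}
 \disc(A,c)&:=\min_{\chi} d_A(u,\chi),\\
 \herdisc(A,c)&:=\max_{S\subseteq[n]}\disc(A_{|S},c),\\
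 \lindisc(A,c)&:=\max_p\min_{\chi} d_A(p,\chi),
\end{align*}
where $A_{|S}$ consists of the columns in $S$. Note that $\disc(A,2)$ is half the minimum of $\|A\sigma\|_\infty$ over $\sigma\in\{-1,1\}^n$. Coloring a single column gives the following.

\begin{fact}\label{entry}
For all $b\ge2$, we have $\herdisc(A,b)\ge\frac12\max_{i,j}|a_{ij}|$.
\end{fact}

The theorem of~\cite{BS,LSV} reads $\lindisc(A,2)\le2\herdisc(A,2)$. We will also need the next result, which is the case of weight $1/2$ in the main estimate of~\cite{DF}.

\begin{theorem}[Doerr, Fouz~\cite{DF}]\label{df}
For all matrices $A$ and all $b\ge2$,
\[\herdisc(A,2)\le b\,\herdisc(A,b).\]
\end{theorem}

\subsection{Determinants}

Let $\detlb(A)$ be the maximum of $|\det B|^{1/k}$ over all $k$ and all $k\times k$ submatrices $B$ of $A$. The following results are used only for Theorem~\ref{size}.

\begin{theorem}\label{det}
Let $A\in\R^{m\times n}$.
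\begin{enumerate}
\item[(a)] \textup{(Lov\'asz, Spencer, Vesztergombi~\cite{LSV})} $\detlb(A)\le4\herdisc(A,2)$.
\item[(b)] \textup{(Matou\v sek~\cite{Mat})} If every row of $A$ is a row of one of the matrices $A_1,\dots,A_t$, then $\detlb(A)\le\sqrt{et}\,\max_i\detlb(A_i)$.
\item[(c)] \textup{(Jiang, Reis~\cite{JR})} $\herdisc(A,2)=O\big(\sqrt{\log(2m)\log(2n)}\big)\detlb(A)$.
\end{enumerate}
\end{theorem}

\section{Linear Discrepancies in Different Numbers of Colors}

Our main result is the following.

\begin{theorem}\label{main}
For all matrices $A$ and all $c\ge2$,
\[\lindisc(A,c)\le2(c-1)\herdisc(A,2).\]
Conversely, for all $c\ge2$ and $\varepsilon>0$ there is a hypergraph $\HH$ with
\[\lindisc(\HH,c)\ge(2(c-1)-\varepsilon)\herdisc(\HH,2)>0.\]
\end{theorem}

When the hereditary discrepancy is measured in $b$ colors, the losses in Theorems~\ref{df} and~\ref{main} multiply, and this cannot be avoided.

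\begin{theorem}\label{quad}
For all matrices $A$ and all $b,c\ge2$,
\[\lindisc(A,c)\le2b(c-1)\herdisc(A,b).\]
Conversely, for all $b,c\ge2$ there is a non-negative matrix $A$ with
\[\lindisc(A,c)\ge\tfrac1{16}\,b(c-1)\herdisc(A,b)>0.\]
\end{theorem}

The question in~\cite{DF} is stated for $\lindisc(A,2)$. In that case the linear upper bound already follows from~\cite{LSV} and Theorem~\ref{df}. The new point is that the quadratic dependence is needed for $b=c$.

The third result describes how large a matrix must be for the loss to occur.

\begin{theorem}\label{size}
Let $\Lambda(N,c)$ be the supremum of $\lindisc(A,c)/\herdisc(A,2)$ over all non-zero matrices with at most $N$ rows and $N$ columns. For large $N$ and all $c\ge2$,
\[
 \Omega\Big(\min\Big\{c,\frac{\log N}{\log\log N}\Big\}\Big)\le\Lambda(N,c)\le O(\min\{c,\log N\}),
\]
with absolute implied constants.
\end{theorem}

In this section we prove the upper bounds and the reduction behind all three lower bounds. The examples follow in Section~\ref{examples}.

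\subsection{The Upper Bounds}

As in~\cite{BS,LSV}, we remove one binary digit at a time. With more than two colors, the odd numerators in a column are paired up first. This device is known; see Akbas and Sra~\cite[Theorem~A.3]{AS}, and~\cite{BRS} for a related reduction to half-integral assignments.

\begin{lemma}\label{digit}
Let $A\in\R^{m\times n}$ and $\ell\ge1$, and let $p$ be a floating $c$--coloring with entries in $2^{-\ell}\Z$. There is a floating $c$--coloring $q$ with entries in $2^{-\ell+1}\Z$ such that
\[
 d_A(p,q)\le2^{-\ell}\min\{2(c-1),\,K\log(mn2^\ell)\}\herdisc(A,2),
\]
where $K$ is an absolute constant.
\end{lemma}

\begin{proof}
For a column $j$, the integers $2^\ell p_d(j)$ sum to $2^\ell$. Hence the number of odd ones is even and at most $2^\ell$. Split the corresponding colors into pairs. Let $\Pi$ be the set of all triples $(j,d,d')$ such that $d<d'$ form a pair of column $j$.

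Given signs $\sigma\in\{-1,1\}^\Pi$, we add $2^{-\ell}\sigma(j,d,d')$ to $p_d(j)$ and subtract it from $p_{d'}(j)$, for all triples. The result $q$ is a floating coloring with entries in $2^{-\ell+1}\Z$. It remains to choose $\sigma$.

For the first bound, fix $d<d'$. The columns $j$ with $(j,d,d')\in\Pi$ can be signed so that their sum has maximum norm at most $2\herdisc(A,2)$. Each color occurs in $c-1$ pairs $\{d,d'\}$, and the bound follows.

For the second bound, define matrices $B'$ and $B''$ with columns indexed by $\Pi$ and with one block of $m$ rows for each color. Column $(j,d,d')$ of $B'$ holds the $j$-th column of $A$ in block $d$, and that of $B''$ holds it in block $d'$. All other entries are zero. Then $A(q_d-p_d)$ is the $d$-th block of $2^{-\ell}(B'-B'')\sigma$.

After permuting columns, each of $B'$ and $B''$ is block diagonal, and its blocks are submatrices of $A$. Hence both have $\detlb$ at most $\detlb(A)$. Stacking them gives a matrix with at most $n2^{\ell-1}$ columns and at most $mn2^\ell$ non-zero rows. By Theorem~\ref{det}, there is a $\sigma$ for which $\|B'\sigma\|_\infty$ and $\|B''\sigma\|_\infty$ are both $O(\log(mn2^\ell))\herdisc(A,2)$.
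\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main}, \ref{quad} and~\ref{size}]
Since $\min_\chi d_A(p,\chi)$ is continuous in $p$, we may assume that $p$ has entries in $2^{-L}\Z$ for some $L$. Applying Lemma~\ref{digit} for $\ell=L,\dots,1$ yields a coloring. We have
\[
 \sum_{\ell\ge1}2^{-\ell}=1\qquad\text{and}\qquad\sum_{\ell\ge1}2^{-\ell}\log(mn2^\ell)=O(\log(2mn)).
\]
This gives the upper bounds in Theorems~\ref{main} and~\ref{size}. The one in Theorem~\ref{quad} then follows from Theorem~\ref{df}.
\end{proof}

\subsection{Enforcing Faithful Colorings}

Call a color $d$ \emph{admissible} for column $j$ if $p_d(j)>0$. A coloring is \emph{faithful} to $p$ if it gives every column an admissible color. Unfaithful colorings can be much better than faithful ones, so a lower bound for $\lindisc$ has to exclude them.

To this end we take many copies of the matrix and add, for each column, a row that sums over all copies of this column. The new rows are harmless for hereditary discrepancy, because the colors can be permuted independently in each copy. On the other hand, they allow only few copies to be colored unfaithfully.

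Let $A\in\R^{m\times n}$, and let $M\ge D$ be positive integers. We define two matrices $A^\times$ and $A^+$ with columns indexed by $[M]\times[n]$. The set $\{i\}\times[n]$ is the \emph{$i$-th copy}. Both matrices contain, for each $j\in[n]$, the indicator vector of $[M]\times\{j\}$ as a \emph{control row}. Their other rows are as follows.
\begin{itemize}
\item $A^\times$ contains $D$ times any row of $A$, placed in any one copy.
\item $A^+$ contains any sum of $D$ rows of $A$, not necessarily distinct, placed in $D$ distinct copies.
\end{itemize}
The matrix $A^\times$ has only $Mm+n$ rows. The matrix $A^+$ is larger, but it is a $0/1$ matrix whenever $A$ is.

\begin{lemma}\label{force}
Let $p$ be a floating $c$--coloring of $A$, and let $f>0$. Assume that $d_A(p,\chi)\ge f$ for all $\chi$ faithful to $p$. Put $h:=\frac12\max_{i,j}|a_{ij}|$ and
\[
 D:=\big\lceil n(ncf+2c+1)/h^2\big\rceil,\qquad M:=\lceil ncfD\rceil+2cD .
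\]
Then both $A'=A^\times$ and $A'=A^+$ satisfy
\begin{align*}
 \herdisc(A',b)&\le D\herdisc(A,b)&&\text{for all }b\ge2,\\
 \lindisc(A',c')&\ge Df&&\text{for all }c'\ge c .
\end{align*}
\end{lemma}

\begin{proof}
Let $S\subseteq[M]\times[n]$. In each copy, choose a $b$--coloring of the columns in $S$ that has discrepancy at most $\herdisc(A,b)$ with respect to $A$. Then shift the colors of each copy cyclically, by independent uniformly random amounts. Whatever the shifts, every row other than a control row has discrepancy at most $D\herdisc(A,b)$.

The error of a color on a control row is a sum of at most $M$ independent random variables, each with mean zero and variance at most $1/b$. Summed over the $n$ control rows and the $b$ colors, the squared errors have expectation at most $nM$. Hence for some choice of shifts, all these errors have absolute value at most $\sqrt{nM}$. Since $M\le D(ncf+2c+1)$, the choice of $D$ and Fact~\ref{entry} give
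\[
 \sqrt{nM}\le Dh\le D\herdisc(A,b).
\]
This proves the first claim.

For the second claim, let $p'$ agree with $p$ in every copy and give share zero to the colors $c+1,\dots,c'$. Suppose that $d_{A'}(p',\chi)<Df$ for some $c'$--coloring $\chi$. By the $j$-th control row, each color $d\in[c]$ is given to column $j$ in more than $Mp_d(j)-Df$ copies. Summing over the admissible $d$, we see that column $j$ has an inadmissible color in fewer than $cDf$ copies. Hence fewer than $ncDf$ copies are colored unfaithfully, and at least $2cD$ are colored faithfully.

In each faithful copy, some color in $[c]$ has an error of absolute value at least $f$ on some row of $A$. For $A^\times$, a single such copy gives a contradiction. For $A^+$, we select $D$ faithful copies in which both the color and the sign of this error agree. The sum of the $D$ corresponding rows has an error of absolute value at least $Df$, again a contradiction.
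\end{proof}

\section{Tight Examples}\label{examples}

By Lemma~\ref{force}, it suffices to find matrices of small hereditary discrepancy on which all faithful colorings are bad. In all our examples, each column has a \emph{type} $k\in[c-1]$, and its admissible colors are $k$ and $c$. Color $k$ can thus be kept in balance only through the columns of type $k$, while color $c$ collects the errors of all types.

\subsection{A Simple Case}

Our first example already has the right order in $c$, and it is small. It adapts Hoffman's example of two set systems whose union has large discrepancy (see~\cite{Mat}).

Take the complete $(c-1)$--ary tree of depth $c-1$. The columns are the nodes other than the root, so there are $n\le c^c$ of them. Run a depth-first search, and order the columns once by the time they are entered and once by the time they are left. The rows of $A$ are the indicator vectors of the initial segments of these two orders. A node at depth $k$ has type $k$, and $p$ gives share $\frac12$ to each of its colors $k$ and $c$.

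\begin{lemma}\label{hoffman}
We have $\herdisc(A,2)\le\frac12$, and $d_A(p,\chi)\ge\frac14(c-1)$ for all faithful $\chi$.
\end{lemma}

\begin{proof}
The first claim is the well-known bound for two permutations. Given $S$, match its first element with its second, its third with its fourth, and so on, in each of the two orders. The union of the two matchings is bipartite. A proper $2$--coloring of it has discrepancy at most $\frac12$ on all initial segments.

Suppose that $\chi$ is faithful and $d_A(p,\chi)<\frac14(c-1)$. The proper descendants of a node form an interval of the first order. The columns on the path from the root to a node $\nu$ are those entered, but not yet left, just after the search has entered $\nu$. Both kinds of sets are thus differences of two initial segments. All errors on them are therefore below $\frac12(c-1)$ in absolute value.

Let $\nu$ have depth $k-1$, where $k\in[c-1]$. On the proper descendants of $\nu$, both $p_k$ and $\chi_k$ vanish outside the children of $\nu$. If all these children had color $k$, the error of color $k$ on the descendants would have absolute value $\frac12(c-1)$. So some child has color $c$. Descending from the root, we obtain a path of $c-1$ columns that all have color $c$. On it, the error of color $c$ has absolute value $\frac12(c-1)$, a contradiction.
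\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{size}]
Build the example for $k$ colors, where $2\le k\le c$, and apply Lemma~\ref{force} with $h=\frac12$ and $f=\frac14(k-1)$. The matrix $A^\times$ has $k^{O(k)}$ rows and columns, and
\[
 \lindisc(A^\times,c)\ge\tfrac14(k-1)D\ge\tfrac12(k-1)\herdisc(A^\times,2).
\]
Now take $k=\min\{c,\lfloor\delta\log N/\log\log N\rfloor\}$ for a small constant $\delta>0$.
\end{proof}

\subsection{Game Trees}

For the other two lower bounds, we write down all plays of an on-line game as one matrix. This passage from on-line problems to trees is known; see, e.g.,~\cite{BJMSS}.

Fix an integer $B\ge1$, a finite set $W\subseteq\Z^B$ of \emph{weight vectors} and a rational number $\alpha\in(0,1)$. Consider the infinite rooted tree in which every node $\nu$ has one child $(\nu,k,w)$ for each $k\in[c-1]$ and $w\in W$. With $\nu$ and $k$ we associate a \emph{batch} of $B$ columns $(\nu,k,1),\dots,(\nu,k,B)$ of type $k$. The floating coloring $p$ gives each of them share $\alpha$ in color $c$ and share $1-\alpha$ in color $k$.

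Every finite downward path defines a row. For each step from a node $\nu$ to a child $(\nu,k,w)$, this row has the entries $w_1,\dots,w_B$ on the batch of $\nu$ and $k$. Its other entries are zero. Let $A_L$ be the matrix formed by the batches at depth less than $L$ and the paths that end at depth at most $L$.

The following lemma is a variant of B\'ar\'any's lower bound for balancing games~\cite{Bar} and of the carpool bound in~\cite{CNPTW}.

\begin{lemma}\label{game}
Let $\rho>0$. Assume that for every $x\in\{0,1\}^B$ there is a $w\in W$ with
\[\langle w,\alpha\one_B-x\rangle\notin(-\rho,0].\]
Then there is an $L$ such that $d_{A_L}(p,\chi)\ge(c-1)\rho$ for all faithful $\chi$.
\end{lemma}

\begin{proof}
Suppose not. By K\H onig's lemma, there is a faithful coloring of all batches of the infinite tree whose errors on all downward paths are below $(c-1)\rho$ in absolute value. Let the \emph{state} $t(\nu)\in\R^c$ be the vector of the errors of the $c$ colors on the path from the root to $\nu$. States are bounded and have a common denominator, so there are only finitely many.

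Let $x$ indicate the columns of color $c$ in the batch of $\nu$ and $k$. Since the coloring is faithful, the step from $\nu$ to $(\nu,k,w)$ changes the state by
\begin{equation}\label{step}
 \langle w,\alpha\one_B-x\rangle\,(e_c-e_k),
\end{equation}
where $e_1,\dots,e_c$ are the unit vectors.

Let $T(\nu)$ be the set of states in the subtree rooted at $\nu$. Choose $\nu_0$ such that $T:=T(\nu_0)$ has minimum size. Then $T(\nu)=T$ for all descendants $\nu$ of $\nu_0$. By~\eqref{step} and the assumption, for all $t\in T$ and $k\in[c-1]$ there is a $\lambda\notin(-\rho,0]$ with $t+\lambda(e_c-e_k)\in T$.

For $k\in[c-1]$, let $F_k$ be the set of points of $T$ that maximize
\[
 \varphi_k(t):=k\,t_c+\sum_{d=1}^{c-1}d\,t_d .
\]
Take $t\in F_k$ with $t_c$ maximal, and take $\lambda$ as above. As $\varphi_k(e_c-e_k)=0$, the point $t+\lambda(e_c-e_k)$ also lies in $F_k$. The choice of $t$ excludes $\lambda>0$, so $\lambda\le-\rho$. Hence the last coordinate varies by at least $\rho$ on $F_k$.

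If $t\in F_k$ and $t'\in F_{k+1}$, then adding $\varphi_k(t)\ge\varphi_k(t')$ and $\varphi_{k+1}(t')\ge\varphi_{k+1}(t)$ gives $t'_c\ge t_c$. The $c-1$ variations therefore add up, and the last coordinate varies by at least $(c-1)\rho$ on $T$.

Finally, choose a node $\nu_1$ in the subtree of $\nu_0$ whose state minimizes the last coordinate on $T$. Since $T(\nu_1)=T$, some descendant $\nu_2$ of $\nu_1$ has a state that maximizes it. On the path from $\nu_1$ to $\nu_2$, color $c$ has error at least $(c-1)\rho$, a contradiction.
\end{proof}

\subsection{The Optimal Constant}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Take $B=1$, $W=\{1\}$ and a small rational $\alpha$. The columns of $A_L$ are now the edges of the tree, and the rows are the indicator vectors of the downward paths. The inner product in Lemma~\ref{game} is either $\alpha$ or $-(1-\alpha)$. So for a suitable $L$, all faithful colorings satisfy $d_{A_L}(p,\chi)\ge(c-1)(1-\alpha)$.

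Given a set $S$ of columns, color each of them by the parity of the number of columns of $S$ above it. The colors then alternate along every downward path, so $\herdisc(A_L,2)\le\frac12$.

By Lemma~\ref{force}, the hypergraph $\HH$ with incidence matrix $A_L^+$ satisfies
\[
 \herdisc(\HH,2)\le\tfrac12D\qquad\text{and}\qquad\lindisc(\HH,c)\ge(c-1)(1-\alpha)D .
\]
Letting $\alpha$ tend to zero proves the claim.
\end{proof}

Using residues modulo $b$ instead of parities shows that the same hypergraph has $\herdisc(\HH,b)\le D$ for every $b$. Thus its hereditary discrepancies in \emph{all} numbers of colors are smaller than $\lindisc(\HH,c)$ by a factor of almost $c-1$ or more.

\subsection{The Quadratic Dependence}

To gain another factor $b$, we need hereditary discrepancies that decrease like $1/b$. We take large batches, $W=\{2,3\}^B$ and $\alpha=\frac12$. The uncertainty about the weights forces an error of order $B$ when a batch is split between two colors. When it is split among $b$ colors, each color suffers only an error of order $B/b$. Since all weights are positive and close to each other, Graham's list scheduling rule~\cite{Gra} keeps these errors from accumulating.

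\begin{lemma}\label{list}
For $W=\{2,3\}^B$, all $L$ and all $b\ge2$,
\[\herdisc(A_L,b)\le12+4B/b.\]
\end{lemma}

\begin{proof}
Fix a set $S$ of columns and put $s:=6+2B/b$. We color $S$ from the root downwards. The \emph{load} of color $d$ at a node $\nu$ is the sum of the entries, in the row of the path from the root to $\nu$, of the columns of $S$ that have color $d$. We maintain the invariant that at every node any two loads differ by at most $s$. At the root, all loads are zero.

Let $\ell_1,\dots,\ell_b$ be the loads at $\nu$, and consider one batch of $\nu$. We color its columns in $S$ one after the other. Each receives a color $d$ that minimizes $\ell_d+2r_d$, where $r_d$ is the number of columns of this batch given to $d$ so far. From now on, let $r_d$ denote the final numbers, and put $\mu:=\min_d(\ell_d+2r_d)$. A minimum is at most the average, so
\[
 \min_d\ell_d\le\mu\le\max_d\ell_d+2B/b .
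\]
If $r_d>0$, then color $d$ attained the minimum when it received its last column. Hence $\ell_d+2r_d\le\mu+2$, and therefore
\[
 2r_d\le\mu+2-\ell_d\le s+2B/b+2 .
\]

At any child of $\nu$ belonging to this batch, the load of color $d$ lies between $\ell_d+2r_d$ and $\ell_d+3r_d$. In particular, it is at least $\mu$. If $r_d=0$, it equals $\ell_d\le\mu+s$. If $r_d>0$, it is at most
\[
 \mu+2+r_d\le\mu+3+\tfrac12s+B/b=\mu+s .
\]
The invariant is thus preserved. It shows that paths starting at the root have discrepancy at most $s$. Every row of $A_L$ is the difference of two such paths, and so has discrepancy at most $2s$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{quad}]
We first verify the assumption of Lemma~\ref{game} with $\rho=B/2$. Let $x\in\{0,1\}^B$ have $r$ zeros. If $r>2B/5$, put weight $3$ on the zeros and weight $2$ on the ones. Then
\[\langle w,\tfrac12\one_B-x\rangle=\tfrac12(5r-2B)>0.\]
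Otherwise, put weight $2$ on the zeros and weight $3$ on the ones. Then
\[\langle w,\tfrac12\one_B-x\rangle=\tfrac12(5r-3B)\le-\tfrac12B.\]
So for a suitable $L$, all faithful colorings satisfy $d_{A_L}(p,\chi)\ge\frac12(c-1)B$.

Now let $B\ge3b$. Lemma~\ref{list} gives $\herdisc(A_L,b)\le8B/b$. By Lemma~\ref{force},
\[
 \lindisc(A_L^\times,c)\ge\tfrac12(c-1)BD\ge\tfrac1{16}\,b(c-1)\herdisc(A_L^\times,b).\qedhere
\]
\end{proof}

Note that a single matrix works for all $b\le B/3$ at once.

\section{Summary and Outlook}

Splitting the columns of a matrix evenly among $c$ colors is, up to a constant, no harder than splitting them in two~\cite{DS}. We have shown that this fails once each column has its own shares. The constant $2$ of the classical rounding theorem then becomes exactly $2(c-1)$, and it becomes $\Theta(bc)$ if the hereditary discrepancy is taken in $b$ colors.

Some questions remain. The lower bound in Theorem~\ref{quad} uses weighted entries. For hypergraphs and $b=c$, our results only place the optimal factor between $c-1$ and $2c(c-1)$. We also do not know whether the factor $\log\log N$ in Theorem~\ref{size} can be removed.

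Finally, a totally unimodular matrix has $\herdisc(A,2)\le\frac12$, so Theorem~\ref{main} gives $\lindisc(A,c)\le c-1$. The control rows of Lemma~\ref{force} need not preserve total unimodularity. It is therefore possible that these matrices obey a bound of order $\log c$, as the on-line chairman assignment problem does.

\begin{thebibliography}{CNP+11}
\small

\bibitem[AAN+98]{Ajtai}
M.~Ajtai, J.~Aspnes, M.~Naor, Y.~Rabani, L.~J. Schulman, and O.~Waarts.
Fairness in scheduling.
{\em J. Algorithms}, 29:306--357, 1998.

\bibitem[AS26]{AS}
E.~Akbas and S.~Sra.
Boolean small-ball inequalities for discrepancy theory.
arXiv:2609.20785, 2026.

\bibitem[B\'ar79]{Bar}
I.~B\'ar\'any.
On a class of balancing games.
{\em J. Combin. Theory Ser. A}, 26:115--126, 1979.

\bibitem[BJM+22]{BJMSS}
N.~Bansal, H.~Jiang, R.~Meka, S.~Singla, and M.~Sinha.
Prefix discrepancy, smoothed analysis, and combinatorial vector balancing.
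In {\em Proc. ITCS}, 2022.

\bibitem[BRS22]{BRS}
N.~Bansal, L.~Rohwedder, and O.~Svensson.
Flow time scheduling and prefix Beck--Fiala.
In {\em Proc. STOC}, 2022.

\bibitem[BS84]{BS}
J.~Beck and J.~Spencer.
Integral approximation sequences.
{\em Math. Programming}, 30:88--98, 1984.

\bibitem[CNP+11]{CNPTW}
D.~Coppersmith, T.~Nowicki, G.~Paleologo, C.~Tresser, and C.~W. Wu.
The optimality of the online greedy algorithm in carpool and chairman assignment problems.
{\em ACM Trans. Algorithms}, 7(3), 2011.

\bibitem[DF06]{DF}
B.~Doerr and M.~Fouz.
Hereditary discrepancies in different numbers of colors II.
arXiv preprint, 2006.

\bibitem[Doe04]{Doe}
B.~Doerr.
The hereditary discrepancy is nearly independent of the number of colors.
{\em Proc. Amer. Math. Soc.}, 132:1905--1912, 2004.

\bibitem[DS03]{DS}
B.~Doerr and A.~Srivastav.
Multicolour discrepancies.
{\em Combin. Probab. Comput.}, 12:365--399, 2003.

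\bibitem[Gra66]{Gra}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
{\em Bell System Tech. J.}, 45:1563--1581, 1966.

\bibitem[JR21]{JR}
H.~Jiang and V.~Reis.
A tighter relation between hereditary discrepancy and determinant lower bound.
arXiv:2108.07945, 2021.

\bibitem[LR25]{LR}
S.~Liu and V.~Reis.
Weighted chairman assignment and flow-time scheduling.
arXiv:2511.18546, 2025.

\bibitem[LSV86]{LSV}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi.
Discrepancy of set-systems and matrices.
{\em Europ. J. Combin.}, 7:151--160, 1986.

\bibitem[Mat13]{Mat}
J.~Matou\v sek.
The determinant bound for discrepancy is almost tight.
{\em Proc. Amer. Math. Soc.}, 141:451--460, 2013.

\bibitem[Tij80]{Tij}
R.~Tijdeman.
The chairman assignment problem.
{\em Discrete Math.}, 32:323--330, 1980.

\end{thebibliography}

\end{document}
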